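\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand\e\varepsilon
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{{\mathbb D^2}}
\newcommand\bD{{\partial\mathbb D^2}}
\newcommand\y{\mathbf y}
\newcommand\M{\mathcal M}
\newcommand\F{\mathcal F}
\newcommand\re{\operatorname{Re}}
\newcommand\diag{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\allowdisplaybreaks

\begin{document}

\title[Large conformal metrics without non-degeneracy assumptions]{Large conformal metrics on the disk without non-degeneracy assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study blow-up with bounded area and length for the prescribed curvature problem
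$$\begin{cases}-\Delta u=2K(z)e^u&\hbox{in}\;\D,\\
\partial_\nu u+2=2h(z)e^{u/2}&\hbox{on}\;\bD.\end{cases}$$
We prove that the known necessary conditions on the blow-up point are sufficient: whenever they hold, some linear perturbation of $K,h$ has solutions which blow up there. For a given perturbation satisfying only a transversality condition, all the blowing-up solutions lie on a single curve, for which we find a two-term expansion. We also construct smooth non-constant curvatures having a whole curve of solutions that blows up at a non-degenerate point. For these curvatures, generic perturbations have no solutions blowing up at that point.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a function on the closed unit disk of $\R^2\simeq\C$ and $h$ a function on its boundary. The conformal metric $e^u|dz|^2$ has Gaussian curvature $K$ and boundary geodesic curvature $h$ exactly when
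\begin{equation}\label{p}
\begin{cases}-\Delta u=2K(z)e^u&\hbox{in}\;\D,\\
\partial_\nu u+2=2h(z)e^{u/2}&\hbox{on}\;\bD.\end{cases}
\end{equation}
As in the Nirenberg problem on the sphere \cite{kw,cgy}, the main difficulty comes from the M\"obius group. For $a\in\D$ set
$$f_a(z):=\frac{z+a}{1+\overline az},\qquad T_au:=u\circ f_a+2\log|f_a'|.$$
Then $T_a$ turns solutions of \eqref{p} into solutions with curvatures $K\circ f_a$, $h\circ f_a$. We always write $a=(1-\delta)\xi$ with $\xi=e^{\imath\eta}$.

Existence for \eqref{p} was proved by Cruz-Bl\'azquez and Ruiz \cite{cr} under symmetry, by Ruiz \cite{r} through degree theory, and by Battaglia, Cruz-Bl\'azquez and Pistoia \cite{bcp} for nearly constant curvatures. L\'opez-Soriano, Reyes-S\'anchez and Ruiz \cite{lrr} treated negative $K$. The loss of compactness is governed by the function
$$\varphi:=H+\sqrt{H^2+K},$$
where $H$ is the harmonic extension of $h$. Let $u_n$ solve \eqref{p} with curvatures $(K_n,h_n)\to(K,h)$ in $C^2$. We say that $u_n$ \emph{blows up at $1$} if $\max u_n\to+\infty$, if $u_n$ is bounded above on compact subsets of $\overline\D\setminus\{1\}$, and if $\int_\D e^{u_n}+\int_\bD e^{u_n/2}$ is bounded. Jevnikar, L\'opez-Soriano, Medina and Ruiz \cite[Theorem 1.1]{jlmr} proved that in this case
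\begin{equation}\label{nec}
h(1)^2+K(1)>0,\qquad\varphi(1)>0,\qquad\nabla\varphi(1)=0,
\end{equation}
and that, for some $a_n\to1$,
\begin{equation}\label{profile}
T_{a_n}u_n\to V_1\quad\hbox{uniformly},\qquad\hbox{where}\quad V_a(z):=2\log\frac{2\varphi(a)}{\varphi(a)^2+K(a)|z|^2}.
\end{equation}

In the opposite direction, Battaglia, Medina and Pistoia \cite{bmp} considered the curvatures $K_\e=K+\e G$ and $h_\e=h+\e I$, that is, the problem
\begin{equation}\label{pe}
\begin{cases}-\Delta u=2K_\e(z)e^u&\hbox{in}\;\D,\\
\partial_\nu u+2=2h_\e(z)e^{u/2}&\hbox{on}\;\bD.\end{cases}
\end{equation}
A subscript $\e$ or $n$ will mark objects built from perturbed curvatures, and a dot will denote $\partial_\e$ at $\e=0$. Put
$$\Lambda:=\Delta K+4|\nabla H|^2,\qquad\mathfrak t:=\partial_{22}\varphi(1)\,\partial_1\dot\varphi(1)-\partial_{12}\varphi(1)\,\partial_2\dot\varphi(1).$$
In \cite{bmp}, solutions of \eqref{pe} blowing up at $1$ are found for all small $\e$ of one sign. The hypotheses are \eqref{nec}, the transversality condition $\mathfrak t\ne0$, and
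\begin{equation}\label{old}
\Lambda(1)\ne0,\qquad\partial_{22}\varphi(1)\ne0,\qquad2K(1)+\varphi(1)h(1)\ne0,\qquad G(1)=I(1)=0.
\end{equation}
(The explicit conditions in \cite{bmp} take this intrinsic form when $\partial_{12}K$ and $\partial_{22}K$ are read there as derivatives in polar coordinates.) The case $K\equiv0$ is excluded by \eqref{old}. The same authors treated it in \cite{bmp2}, under a different and nonlocal non-degeneracy condition.

This leaves two questions: \emph{is \eqref{nec} alone sufficient for blow-up, and what are all the blowing-up solutions of a given perturbation?} Our first result settles the former.

\begin{theorem}\label{main}
Let $K\in C^2(\overline\D)$ and $h\in C^2(\bD)$ satisfy \eqref{nec}. Then there exist $G\in C^2(\overline\D)$, $I\in C^2(\bD)$ and $\e_0>0$ such that \eqref{pe} has a solution $u_\e$ for every $\e\in(0,\e_0)$, and $u_\e$ blows up at $1$ as $\e\to0$. If $K,h$ are of class $C^3$, then $G,I$ can be taken to be polynomials of degree at most two.
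\end{theorem}

For the second question we assume that the data are of class $C^{2,\alpha}$, with $0<\alpha<1$, so that $\varphi$ is twice differentiable up to the boundary. Let $P_\xi(z):=(1-|z|^2)/|z-\xi|^2$. Evaluating at $1$ every function written without argument, we define
\begin{equation}\label{AB}
\begin{aligned}
A&:=\frac{\varphi\Lambda}{2(h^2+K)},\\
B&:=\frac{\varphi}{2(h^2+K)}\bigg[\frac1{2\pi}\int_\D(\Lambda(z)-\Lambda(1))P_1(z)^2dz-\Big(\frac32+\log2\Big)\Lambda\\
&\hspace{4.5cm}+\frac{\log(1+K/\varphi^2)}K\big(K\Delta K-|\nabla K|^2\big)\bigg],
\end{aligned}
\end{equation}
where the last quotient is $\varphi^{-2}$ if $K(1)=0$. We also set
$$\M:=D^2\varphi(1)+\diag(B,0),\qquad\mathfrak a:=A\,\partial_{22}\varphi(1),\qquad\mathfrak b:=\det\M.$$

\begin{theorem}\label{branch}
Let $K,h,G,I$ be of class $C^{2,\alpha}$, and assume \eqref{nec} and $\mathfrak t\ne0$. Then there are real-analytic functions $\e(\delta),\eta(\delta)$ on an interval $(0,\delta_0)$, and solutions $u^\delta$ of \eqref{pe} with $\e=\e(\delta)$, which blow up at $1$ as $\delta\to0$ and have the following properties.
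\begin{enumerate}
\item If $u_n$ solves \eqref{pe} with $\e=\e_n\to0$ and blows up at $1$, then $(\e_n,u_n)=(\e(\delta_n),u^{\delta_n})$ for large $n$, with $\delta_n\to0$.
\item For every $\beta<\alpha$,
\begin{equation}\label{rate}
\mathfrak t\,\e(\delta)=\mathfrak a\,\delta\log\frac1\delta+\mathfrak b\,\delta+O(\delta^{1+\beta}),\qquad\eta(\delta)=O\Big(|A|\delta\log\frac1\delta+\delta\Big).
\end{equation}
With $a=(1-\delta)e^{\imath\eta(\delta)}$ and $V_a$ built from $K_{\e(\delta)},h_{\e(\delta)}$,
$$\|T_au^\delta-V_a\|_{H^1(\D)}=O\big(\delta+|\nabla H(1)|\,\delta\sqrt{\log(1/\delta)}\big).$$
\item Either $\e(\delta)\equiv0$, or \eqref{pe} has solutions blowing up at $1$ for all small $\e$ of one sign.
\item If $(\mathfrak a,\mathfrak b)\ne(0,0)$, then $\e(\delta)$ is strictly monotone. Thus there is exactly one blowing-up family on one side of $\e=0$, and there is none on the other side or for $\e=0$.
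\end{enumerate}
\end{theorem}

Conditions \eqref{old} imply $\mathfrak a\ne0$. For $K\equiv0$ one has $\mathfrak a=0$, and $\mathfrak b\ne0$ is another form of the condition in \cite{bmp2}. So, for $C^{2,\alpha}$ data, part (4) covers both earlier constructions and adds uniqueness and non-existence. It also covers every transversal case with $\partial_{22}\varphi(1)=0$, because then $\mathfrak b=-\partial_{12}\varphi(1)^2\ne0$. The factor $\sqrt{\log(1/\delta)}$ in part (2) does not appear in the $H^1$ estimate stated in \cite{bmp}, but it cannot be removed when $\nabla H(1)\ne0$; see Proposition \ref{exp}(3).

If $\mathfrak a\ne0$, transversality can be dropped and the perturbation can be arbitrary.

\begin{theorem}\label{wall}
Let $(K_n,h_n)\to(K,h)$ in $C^{2,\alpha}$, and assume \eqref{nec} and $\mathfrak a\ne0$. Let $\xi_n$ be the unique critical point of $\varphi_n|_\bD$ near $1$. A sequence of solutions with curvatures $K_n,h_n$ blowing up at $1$ exists if and only if $A\,\partial_\nu\varphi_n(\xi_n)>0$ for all large $n$. Any two such sequences coincide for large $n$.
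\end{theorem}

One might hope that the alternative $\e(\delta)\equiv0$ never occurs, so that the theorem of \cite{bmp} would hold under transversality alone. This is false, even for smooth curvatures and a non-degenerate critical point.

\begin{theorem}\label{example}
Let $K_*\in C_c^\infty(\{|z|<1/4\})$ satisfy $K_*\ge0$, $K_*\not\equiv0$ and $K_*(\overline z)=K_*(z)$. For every small $\lambda>0$ there is a positive real-analytic $h$ such that \eqref{p}, with $K=\lambda K_*$, has a continuous family of solutions $u_s$, $-1<s<1$, blowing up at $1$ as $s\to1$.

For these curvatures $D^2\varphi(1)=\diag(-B,B)$ with $B>0$. Hence $\mathfrak t\ne0$ for an open dense set of $(G,I)$ in $C^{2,\alpha}$. For no such $(G,I)$ is there a sequence of solutions of \eqref{pe}, with $0\ne\e_n\to0$, which blows up at $1$.
\end{theorem}

Bounded area and length are part of our definition of blow-up. We make no claim about sequences for which they diverge, as may happen if $K<0$ (see \cite{lrr}).

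We now describe the method. Following \cite{jlmr,bmp}, we pull the problem back by $f_a$, so that the curvatures become nearly constant. We then perform a variational reduction, as in \cite{am,bcp}, under a balancing constraint of the kind used in \cite{cgy,r}. We do not refine the ansatz. Instead we use that the reduced energy is an analytic function of the curvatures in $L^q$, and we compute its second-order Taylor polynomial exactly. Analyticity also allows us to differentiate the resulting expansion, which gives uniqueness. The pattern in \eqref{rate}, a local logarithmic term followed by a nonlocal one, is familiar from mean field equations \cite{chl,bjly}. Theorem \ref{example} needs a different idea: we treat $h$ as an unknown and solve for the whole family $u_s$ at once, as a power series in $s$.

Section 2 introduces the ansatz and estimates the error. Section 3 solves the linearized problem and Section 4 the nonlinear projected one. In Section 5 we expand the reduced energy. Theorems \ref{main}--\ref{wall} are proved in Section 6 and Theorem \ref{example} in Section 7. Two computations are left to the Appendix.

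\section{Ansatz and error estimates}

We fix a pair of curvatures satisfying \eqref{nec}. In Sections 2--5, $(K,h)$ may vary in a small $C^2$ neighbourhood of this pair, and $a$ varies in $\Omega_\rho:=\D\cap\{|z-1|<\rho\}$ with $\rho$ small. The symbols $O(\cdot)$ are uniform. Where H\"older regularity is assumed, they also depend on a bound for the $C^{2,\alpha}$ norms. For data that are only $C^2$ we take $\alpha=1/2$. Let
$$q:=\frac3{2+\alpha}\in\Big(1,\frac32\Big),\qquad\mathbf Y:=L^q(\D)\times L^q(\bD),\qquad\y_a:=(K\circ f_a,h\circ f_a).$$
For $\y=(y_1,y_2)\in\mathbf Y$ and $v\in H^1(\D)$ define
$$J_\y(v):=\frac12\int_\D|\nabla v|^2+2\int_\bD v-2\int_\D y_1e^v-4\int_\bD y_2e^{v/2},\qquad\Pi v:=\int_\bD v(z)\,z\,|dz|\in\C.$$
A function $u$ solves \eqref{p} if and only if $v=T_au$ is a critical point of $J_{\y_a}$. We look for it in the form
$$\boxed{u=T_{-a}v,\qquad\Pi v=0,\qquad v\ \hbox{close to}\ V_a.}$$

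\begin{lemma}\label{inv}
For $b\in\D$ one has $J_{\y\circ f_b}(T_bv)=J_\y(v)$ and $\Pi T_bv=\int_\bD v\,f_{-b}|f_{-b}'|-4\pi b$.
\end{lemma}

\begin{proof}
The function $\zeta=2\log|f_b'|=2\log(1-|b|^2)-4\re\log(1+\overline bz)$ is harmonic and satisfies $\partial_\nu\zeta+2=2|f_b'|$. Integrating by parts and changing variables,
$$J_{\y\circ f_b}(T_bv)-J_\y(v)=\frac12\int_\D|\nabla\zeta|^2+2\int_\bD\zeta=8\pi\sum_{n\ge1}\frac{|b|^{2n}}n+8\pi\log(1-|b|^2)=0.$$
The same series gives $\Pi\zeta=-4\pi b$. Since $f_b^{-1}=f_{-b}$, the second identity follows.
\end{proof}

The function $V=V_a$ solves \eqref{p} with the constant curvatures $\kappa:=K(a)$ and $\gamma:=H(a)$. We abbreviate
$$t:=1-|a|^2,\quad\phi:=\varphi(a),\quad\mu:=\frac\kappa{\phi^2}>-1,\quad m:=\frac1{\sqrt{\gamma^2+\kappa}}=\frac2{\phi(1+\mu)},\quad\sigma:=\gamma m=\frac{1-\mu}{1+\mu}.$$
Then $e^V=m^2\omega_\mu$, where $\omega_\mu(z):=(1+\mu)^2(1+\mu|z|^2)^{-2}$. Differentiating $\varphi^2-2H\varphi=K$ gives
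\begin{equation}\label{gradphi}
\nabla\varphi(a)=\frac m2\big(\nabla K(a)+2\phi\nabla H(a)\big).
\end{equation}
The error of the ansatz is measured by $(k,g):=\y_a-(\kappa,\gamma)$. Let $F$ be holomorphic with $\re F=H$, and put $k^*:=\langle\nabla K(a),f_a-a\rangle$.

\begin{lemma}\label{error}
We have $\|k\|_{L^q}=O(\delta)$, $\|k-k^*\|_{L^q}=O(\delta^{2/q})$ and $\|g\|_{L^q}=O(\delta^{1/q})$. Moreover $k^*=\re\sum_{n\ge1}k_nz^n$ and $g=\re\sum_{n\ge1}g_nz^n$, where $\sum g_nz^n=F\circ f_a-F(a)$ and
$$k_n=t\,\overline{\nabla K(a)}\,(-\overline a)^{n-1},\qquad g_n=t\,\overline{\nabla H(a)}\,(-\overline a)^{n-1}+r_n,\qquad r_1=0,\quad|r_n|\le C\min\{\delta,n^\alpha\delta^{1+\alpha}\}.$$
\end{lemma}

\begin{proof}
We have
$$f_a(z)-a=\frac{tz}{1+\overline az}=t\sum_{n\ge1}(-\overline a)^{n-1}z^n=O\Big(\frac\delta{\delta+|z+\xi|}\Big).$$
This gives everything except the bound on $r_n$. Fix $\alpha'\in(\alpha,1)$; then $F\in C^{1,\alpha'}(\overline\D)$. The $r_n$ are the Taylor coefficients of $E:=F\circ f_a-F(a)-F'(a)(f_a-a)=O(|f_a-a|^{1+\alpha'})$. Since $E$ has zero mean on $\bD$,
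$$|r_n|=\frac1{2\pi}\Big|\int_\bD E\,\big(\overline z^n-(-\overline\xi)^n\big)\Big|\le C\int_0^\infty\Big(\frac\delta{\delta+x}\Big)^{1+\alpha'}\min\{1,(nx)^\alpha\}\,dx,$$
and the bound follows by setting $x=\delta x'$.
\end{proof}

\section{The linear theory}

The second variation at $V$ is
$$Q(w,\zeta):=\int_\D\nabla w\cdot\nabla\zeta-2\kappa\int_\D e^Vw\zeta-\sigma\int_\bD w\zeta,\qquad2\kappa e^V=\frac{8\mu}{(1+\mu r^2)^2},\quad z=re^{\imath\theta}.$$
For $n\ge0$ let
$$Z_n(r):=r^n\Big(n+\frac{1-\mu r^2}{1+\mu r^2}\Big),\qquad Y_n(r):=-\frac{2r^{n+2}}{(n+1)\phi^2(1+\mu r^2)},$$
and let $L_n:=-\partial_r^2-r^{-1}\partial_r+n^2r^{-2}-2\kappa e^V$. Direct differentiation gives
\begin{equation}\label{modes}
\begin{aligned}
L_nZ_n&=0,&Z_n(1)&=n+\sigma,&Z_n'(1)-\sigma Z_n(1)&=n^2-1,\\
L_nY_n&=2r^ne^V,&Y_n(1)&=-\frac m{(n+1)\phi},&Y_n'(1)-\sigma Y_n(1)&=-\frac m\phi.
\end{aligned}
\end{equation}

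\begin{lemma}\label{iso}
The map $(w,c)\mapsto\big(Q(w,\cdot)-\langle c,\Pi\,\cdot\rangle,\Pi w\big)$ is an isomorphism from $H^1(\D)\times\C$ onto $H^1(\D)^*\times\C$.
\end{lemma}

\begin{proof}
The map is Fredholm of index zero, so it suffices to prove injectivity. The $n$-th Fourier mode of an element of $\ker Q$ is regular at the origin, hence a multiple of $Z_n$. By \eqref{modes}, $\ker Q$ is spanned by $Z_1\cos\theta$ and $Z_1\sin\theta$. As $Z_1(1)=1+\sigma>0$, the map $\Pi:\ker Q\to\C$ is bijective. If $(w,c)$ is sent to zero, testing with $\ker Q$ gives $c=0$. Then $w\in\ker Q\cap\ker\Pi=\{0\}$.
\end{proof}

No condition on $2K+\varphi h$ is needed here. Given $(k,g)\in\mathbf Y$, set $\ell(\zeta):=2\int_\D ke^V\zeta+2m\int_\bD g\zeta$. Let $w\in\ker\Pi$ be the solution of $Q(w,\cdot)=\ell$ on $\ker\Pi$, and put $\mathcal Q(k,g):=\ell(w)$. This is a bounded quadratic form on $\mathbf Y$.

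\begin{proposition}\label{quad}
In the notation of Lemma \ref{error}, and with $s_n:=k_n+2\phi g_n$,
$$\frac{\mathcal Q(k^*,g)}\pi=\frac{m^2|k_1|^2}{2\phi^2}+\sum_{n\ge2}\Big(\frac{4m^2|g_n|^2}{n+1}+\frac{m^2(1+\sigma)|s_n|^2}{\phi^2(n^2-1)}\Big)-\sum_{n\ge1}d_n|k_n|^2,$$
where $d_n:=-2\int_0^1r^{n+1}e^VY_n\,dr$.
\end{proposition}

\begin{proof}
Different Fourier modes do not interact, and neither do sines and cosines. So we may take the data $(k_nr^n\cos n\theta,g_n\cos n\theta)$ with real coefficients. Then $w=(k_nY_n+c_nZ_n)\cos n\theta$ for a constant $c_n$. Green's identity for $Y_n,Z_n$ and \eqref{modes} give $2\int_0^1r^{n+1}e^VZ_n\,dr=m(1+\sigma)/\phi$. Therefore
$$\frac{\ell(Z_n\cos n\theta)}\pi=\frac m\phi(1+\sigma)s_n+2m(n-1)g_n,\qquad\frac{\ell(Y_n\cos n\theta)}\pi=-d_nk_n-\frac{2m^2g_n}{(n+1)\phi}.$$
For $n\ge2$, the boundary condition $\partial_\nu w-\sigma w=2mg$ gives $c_n=ms_n/(\phi(n^2-1))$. For $n=1$, the constraint $\Pi w=0$ gives $c_1=mk_1/(2\phi(1+\sigma))$. Substituting these values proves the formula.
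\end{proof}

\section{The nonlinear projected problem}

Let $\y_1\in\mathbf Y$ be the pair of constants $(K(1),h(1))$ for the fixed curvatures, and let $V_1$ be the corresponding bubble. For $(\y,b)$ near $(\y_1,0)$ we seek $(v,c)\in H^1(\D)\times\C$ such that
\begin{equation}\label{proj}
J_\y'(v)\zeta=\langle c,\Pi(\zeta\circ f_b)\rangle\quad\forall\zeta\in H^1(\D),\qquad\Pi T_bv=0.
\end{equation}

\begin{proposition}\label{ift}
For $(\y,b)$ in a ball around $(\y_1,0)$, problem \eqref{proj} has a unique solution $(v,c)(\y,b)$ near $(V_1,0)$. This solution and $\mathcal J(\y,b):=J_\y(v(\y,b))$ are real-analytic, and their derivatives of each order are bounded. Moreover
\begin{equation}\label{equiv}
\mathcal J(\y,b)=\mathcal J(\y\circ f_b,0),\qquad\mathcal J(\y\circ R,0)=\mathcal J(\y,0)\quad\hbox{for every rotation }R.
\end{equation}
\end{proposition}

\begin{proof}
By the Moser--Trudinger inequality and its trace version, $v\mapsto e^v$ is holomorphic from the complexification of $H^1(\D)$ into $L^p(\D)$ and $L^p(\bD)$, for all $p<\infty$. Together with Lemma \ref{inv}, this shows that \eqref{proj} is analytic in $(v,c,\y,b)$. By Lemma \ref{iso} the analytic implicit function theorem applies. Cauchy's estimates bound the derivatives on a smaller ball.

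By Lemma \ref{inv}, the pair $(T_bv(\y,b),c(\y,b))$ solves \eqref{proj} with data $(\y\circ f_b,0)$. If the ball is small, these data are close to $(\y_1,0)$ and the pair is close to $(V_1,0)$. Uniqueness gives the first identity in \eqref{equiv}. The second follows in the same way.
\end{proof}

Since $v(\y,0)$ is critical for $J_\y$ on the fixed space $\ker\Pi$, we have
\begin{equation}\label{DJ}
\partial_\y\mathcal J(\y,0)(k,g)=-2\int_\D ke^v-4\int_\bD ge^{v/2},\qquad v=v(\y,0).
\end{equation}
For constants $\y=(\kappa,\gamma)$ we have $v=V$, and \eqref{DJ} becomes $d\mathcal J=-8\pi(d\kappa+2\phi\,d\gamma)/(\phi^2+\kappa)=-8\pi\,d\log\phi$. Hence $\mathcal J((\kappa,\gamma),0)=C_0-8\pi\log\phi$ for a constant $C_0$. We define the reduced function $\Phi$ on $\Omega_\rho$ by
$$\boxed{\mathcal J(\y_a,0)=C_0-8\pi\log\Phi(a),}$$
and we set $U_a:=T_{-a}v(\y_a,0)$. Since $f_a\circ f_b=f_{f_a(b)}\circ R$ for a rotation $R$, \eqref{equiv} gives
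\begin{equation}\label{local}
C_0-8\pi\log\Phi(f_a(b))=\mathcal J(\y_a,b).
\end{equation}
For the curvatures $K_\e,h_\e$, the datum $\y_a$ is affine in $\e$, with bounded derivative. The derivatives of order $j$ of $f_a^{-1}$ at $a$ are $O(\delta^{-j})$. Thus \eqref{local} shows that $\Phi_\e(a)$ is real-analytic in $(a,\e)$ and that
\begin{equation}\label{cauchy}
|D^j_{\delta,\eta,\e}\Phi_\e|\le C_j\delta^{-j}\qquad\hbox{for every }j\ge0.
\end{equation}

\begin{proposition}\label{red}
Let $(K_n,h_n)$ converge in $C^2$ to the fixed pair. If $a_n\to1$ and $\nabla\Phi_n(a_n)=0$, then the corresponding functions $U_{a_n}$ are solutions with curvatures $K_n,h_n$, and they blow up at $1$. Conversely, every sequence of solutions blowing up at $1$ has this form for large $n$.
\end{proposition}

\begin{proof}
Let $v=v(\y_a,0)$, and let $D$ be the differential at $0$ of $b\mapsto\Pi T_bv$. As $V_1$ is constant on $\bD$, we have $\Pi T_bV_1=-4\pi b$. So $D$ is close to $-4\pi\,\mathrm{Id}$. Differentiating the constraint in \eqref{proj} gives $\Pi\partial_bv=-D$, and therefore $\nabla_b\mathcal J(\y_a,0)=-D^Tc$. By \eqref{local}, $\nabla\Phi(a)=0$ if and only if $c=0$, that is, if and only if $U_a$ is a solution.

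Along the sequence, $T_{a_n}U_{a_n}\to V_1$ in $H^1$. The right-hand sides of the equations then converge in $L^{q'}$ for $1<q'<q$, so the convergence is uniform. Hence $U_{a_n}=2\log|f'_{-a_n}|+O(1)$, which blows up at $1$.

Conversely, let $u_n$ blow up at $1$. By \eqref{profile}, $v_n:=T_{a_n}u_n\to V_1$ uniformly, and by the equation also in $H^1$. The maps $b\mapsto\Pi T_bv_n$ converge uniformly to $-4\pi b$. By Brouwer's theorem they have zeros $b_n\to0$. Put $a_n':=f_{a_n}(b_n)\to1$. The function $T_{a_n'}u_n$ is a rotation of $T_{b_n}v_n$. It therefore lies in $\ker\Pi$ and tends to $V_1$ in $H^1$. It solves \eqref{proj} with $b=c=0$, so $u_n=U_{a_n'}$ by uniqueness, and $\nabla\Phi_n(a_n')=0$.
\end{proof}

\section{Estimates on the reduced energy}

For $\xi\in\bD$ near $1$, define $A(\xi)$ and $B(\xi)$ by \eqref{AB} with $\xi$ in place of $1$, adding to the square bracket the value at $\xi$ of
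$$\mathcal R:=\frac{3(1+\sigma)}{4\varphi^2}|\nabla K+2\varphi\nabla H|^2+\frac{|\nabla K|^2}{2\varphi^2}-2|\nabla H|^2.$$
By \eqref{gradphi}, $\mathcal R$ vanishes at critical points of $\varphi$, so this agrees with \eqref{AB}.

\begin{proposition}\label{exp}\
\begin{enumerate}
\item For $C^2$ curvatures, $\Phi(a)-\varphi(a)=O(\delta^2\log\frac1\delta)$. For each fixed pair, as $\delta\to0$ and uniformly in $\xi$,
$$\Phi(a)=\varphi(a)+\frac{A(\xi)+o(1)}2\,\delta^2\log\frac1\delta.$$
\item For $C^{2,\alpha}$ curvatures,
\begin{equation}\label{expansion}
\Phi(a)=\varphi(a)+\frac{\delta^2}2\Big(A(\xi)\log\frac1\delta+\frac{A(\xi)}2+B(\xi)\Big)+O(\delta^{2+\alpha}).
\end{equation}
\item Up to additive errors $O(\delta)$, the norm $\|T_aU_a-V_a\|_{H^1}$ lies between two positive constant multiples of $|\nabla H(\xi)|\,\delta\sqrt{\log(1/\delta)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
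We expand $\mathcal J(\cdot,0)$ at $(\kappa,\gamma)$. The derivative of $v(\cdot,0)$ in the direction $(k,g)$ is the function $w$ of Section 3. By \eqref{DJ}, the second derivative of $\mathcal J$ is $-\mathcal Q$. We use Lemma \ref{error}, $\int_\bD g=0$ and $3/q=2+\alpha$ to obtain
\begin{equation}\label{taylor}
8\pi\log\frac{\Phi(a)}{\varphi(a)}=2m^2\int_\D k\,\omega_\mu+\frac12\mathcal Q(k^*,g)+O(\delta^{2+\alpha}).
\end{equation}
Since $1-|a|^{2n-2}\le C(n\delta)^\alpha$, Lemma \ref{error} also gives
$$|k_n|^2=t^2|\nabla K(a)|^2+O(n^\alpha\delta^{2+\alpha}),\qquad|s_n|^2=t^2|\nabla K(a)+2\phi\nabla H(a)|^2+O(n^\alpha\delta^{2+\alpha}).$$
We insert these in Proposition \ref{quad}. Using Lemma \ref{sum} and the identities
$$\sum_{n\ge2}\frac1{n^2-1}=\frac34,\qquad\pi\sum_{n\ge1}\frac{|g_n|^2}{n+1}=\int_\D|F\circ f_a-F(a)|^2,$$
we get
$$\mathcal Q(k^*,g)=4m^2\int_\D|F\circ f_a-F(a)|^2+\pi m^2t^2\Big(\mathcal R(a)-\frac{\log(1+\mu)}\kappa|\nabla K(a)|^2\Big)+O(\delta^{2+\alpha}).$$
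Now apply Lemma \ref{average} twice: to $K$ with weight $\omega_\mu$, and to $|F-F(a)|^2$, whose Laplacian is $4|\nabla H|^2$, with weight $\omega_0=1$. For $C^2$ data this proves (1). For $C^{2,\alpha}$ data it shows that \eqref{taylor} equals
$$\frac{\pi m^2t^2}2\bigg[\Lambda\Big(\log\frac1t-1\Big)+\frac1{2\pi}\int_\D(\Lambda(z)-\Lambda(\xi))P_\xi^2+\frac{\log(1+\mu)}\kappa\big(\kappa\Delta K-|\nabla K|^2\big)+\mathcal R\bigg]+O(\delta^{2+\alpha}).$$
Here all coefficients can be evaluated at $\xi$, because those originally evaluated at $a$ are Lipschitz. Since $t=2\delta-\delta^2$, this is (2).

For (3), note that $T_aU_a-V_a=w+O(\delta^{2/q})$ in $H^1$. By Lemma \ref{iso}, $\|w\|_{H^1}$ is comparable to the norm of $\ell$ on $\ker\Pi$. Up to $O(\delta)$, that norm is comparable to $(\sum|g_n|^2/(n+1))^{1/2}$. By Lemma \ref{average}, the sum equals $t^2|\nabla H(\xi)|^2\log(1/t)+O(t^2)$.
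\end{proof}

We next differentiate these expansions. Regarding $\Phi_\e$ and $\varphi_\e$ as functions of $(\delta,\eta,\e)$, set
$$\F:=(-\partial_\delta\Phi_\e,\partial_\eta\Phi_\e),\qquad\F^0:=(-\partial_\delta\varphi_\e,\partial_\eta\varphi_\e),\qquad\mathbf e:=(1,0).$$

\begin{corollary}\label{diff}
For $C^2$ data, $\F=\F^0+O(\delta^{1/2})$. For $C^{2,\alpha}$ data and every $\beta<\alpha$,
\begin{align}
\label{d1}\F-\F^0&=-\delta\Big(A_\e(\xi)\log\frac1\delta+B_\e(\xi)\Big)\mathbf e+O(\delta^{1+\beta}),\\
\label{d2}\partial_\delta(\F-\F^0)&=-\Big(A_\e(\xi)\Big(\log\frac1\delta-1\Big)+B_\e(\xi)\Big)\mathbf e+O(\delta^\beta),\qquad D_{\eta,\e}(\F-\F^0)=O(\delta^\beta).
\end{align}
Let $\M_\e$ be the sum of $\diag(B_\e(1),0)$ and the Hessian of $\varphi_\e$ at $1$ in the coordinates $(|a|,\eta)$, so that $\M_0=\M$ under \eqref{nec}. Then
\begin{equation}\label{F}
\F=\nabla\varphi_\e(1)+\M_\e\binom{-\delta}\eta-A_\e(1)\,\delta\log\frac1\delta\;\mathbf e+O\big((\delta+|\eta|)^{1+\beta}\big).
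\end{equation}
\end{corollary}

\begin{proof}
Fix $\beta'\in(\beta,\alpha)$. The functions $A_\e(\xi)$, $B_\e(\xi)$ are smooth in $\e$ and of class $C^{\beta'}$ in $\eta$. This is clear except for the integral term. After a rotation that term is $\int(\Lambda(\xi z)-\Lambda(\xi))P_1^2$, and its increment is at most
$$C\int_\D\frac{\min\{|\xi-\xi'|,|z-1|\}^\alpha}{|z-1|^2}\,dz\le C|\xi-\xi'|^{\beta'}.$$

Consider the cube of side $\delta_1$ centred at a point $(\delta_1,\eta_1,\e_1)$. Subtract from $\Phi_\e$ the second-order Taylor polynomial of $\varphi_\e$ at the centre. Subtract also the $\delta^2$ term of \eqref{expansion}, with $A,B$ frozen at the centre. Call $E$ the remainder, rescaled to the unit cube. By \eqref{expansion}, $\|E\|_{C^0}\le C\delta_1^{2+\beta'}$. By \eqref{cauchy}, $\|E\|_{C^N}\le C_N$ for every $N$. For large $N$, interpolation gives
$$\|E\|_{C^2}\le C\|E\|_{C^0}^{1-2/N}\|E\|_{C^N}^{2/N}\le C\delta_1^{2+\beta}.$$
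At the centre of the cube this yields \eqref{d1} and \eqref{d2}. Formula \eqref{F} follows from \eqref{d1} by expanding $\F^0$ at $\delta=\eta=0$.

For $C^2$ data, $\varphi_\e$ is of class $C^{1,3/4}$, and we subtract only its first-order Taylor polynomial. The remainder is $O(\delta_1^{7/4})$ by Proposition \ref{exp}(1), and the same interpolation applies.
\end{proof}

\section{The finite dimensional reduction: proof of Theorems \ref{main}--\ref{wall}}

By Proposition \ref{red}, we have to study the zeros of $\F$ with $\delta>0$ near $\delta=\eta=\e=0$. By Corollary \ref{diff}, $\F$ extends continuously to $\delta=0$, where it equals $\F^0$. From now on $\phi$ and $m$ are evaluated at $a=1$, $\e=0$. For $C^{2,\alpha}$ data we put $\mathbf n:=(\M_{22},-\M_{12})$, so that
\begin{equation}\label{n}
\M\mathbf n=\mathfrak b\,\mathbf e,\qquad A\langle\mathbf n,\mathbf e\rangle=\mathfrak a,\qquad\langle\mathbf n,\nabla\dot\varphi(1)\rangle=\mathfrak t.
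\end{equation}

\begin{proof}[Proof of Theorem \ref{branch}]
By \eqref{d2}, $D_{\eta,\e}\F$ is continuous up to $\delta=0$, and its determinant at the origin is $-\mathfrak t\ne0$. We apply the implicit function theorem with the continuous parameter $\delta\ge0$. The zeros of $\F$ near the origin form a graph $(\eta(\delta),\e(\delta))$, analytic for $\delta>0$, and
$$|\eta(\delta)|+|\e(\delta)|\le C|\F(\delta,0,0)|\le C\Big(|A|\delta\log\frac1\delta+\delta\Big).$$
Let $u^\delta$ be the corresponding function $U_a$. Proposition \ref{red} gives the blow-up and (1). Taking the scalar product of \eqref{F} with $\mathbf n$ gives \eqref{rate}; logarithms in the error are absorbed because $\beta<\alpha$ is arbitrary. Proposition \ref{exp}(3) completes (2).

If $\e(\delta)\not\equiv0$, then by analyticity it has one strict sign along some sequence $\delta_j\to0$. Every small $\e$ of that sign is then a value of $\e(\delta)$, and its smallest preimage tends to $0$ with $\e$. This proves (3).

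Finally, differentiate $\F(\delta,\eta(\delta),\e(\delta))=0$. By \eqref{d2}, $\eta'$ and $\e'$ are $O(\log\frac1\delta)$. The scalar product with $\mathbf n$ then gives
$$\mathfrak t\,\e'(\delta)=\mathfrak a\Big(\log\frac1\delta-1\Big)+\mathfrak b+o(1),$$
which proves (4), after decreasing $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
Apply Corollary \ref{diff} to $K_n,h_n$, with $n$ large, on a fixed rectangle $[0,\delta_0]\times[-\eta_0,\eta_0]$ with $\delta_0\ll\eta_0\ll1$. There $\partial_\eta\F_2$ is close to $\M_{22}\ne0$, while $\partial_\delta\F_2$ and $\partial_\eta\F_1$ are bounded. So the zeros of $\F_2$ form a graph $\eta_n(\delta)$ with bounded slope, and $e^{\imath\eta_n(0)}=\xi_n$. The function $N_n(\delta):=\F_1(\delta,\eta_n(\delta))$ satisfies
$$N_n(0)=\partial_\nu\varphi_n(\xi_n)\to0,\qquad N_n'(\delta)=-A_n\big(e^{\imath\eta_n(\delta)}\big)\log\frac1\delta+O(1).$$
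Thus $AN_n'\le-1$ if $\delta_0$ is small. Consequently $N_n$ has a zero in $(0,\delta_0)$ exactly when $AN_n(0)>0$. That zero is unique and tends to $0$. Proposition \ref{red} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $C^2$ curvatures]
Let $S:=K+2\phi H-\phi^2$. Then $S(1)=0$, $\nabla S(1)=0$ and
\begin{equation}\label{S}
\varphi-\phi=\frac S{\varphi+\phi-2H}=\Big(\frac m2+o(1)\Big)S\qquad\hbox{as }a\to1.
\end{equation}
The function $\partial_\eta^2H$ is the harmonic extension of $h''$. Hence $\partial_\eta^2S$ is continuous up to the boundary, and so is $\partial_\delta^2S$, by Laplace's equation for $H$. With $p:=\partial_\eta^2S(1)$ and $b(\delta):=\partial_\eta S|_{\eta=0}$, Taylor's formula in $\eta$ gives
\begin{equation}\label{S2}
S=\frac{p+o(1)}2\,\eta^2+b(\delta)\eta+O(\delta^2).
\end{equation}

\emph{Case 1: $p\Lambda(1)<0$.} If critical points of $\Phi$ accumulate at $1$, we take $G=I=0$. Otherwise choose $\rho$ so small that, for $\e=0$, the field $\F$ vanishes in $\overline{\Omega_\rho}$ only at $1$. This is possible because $p\ne0$. Take $G=z_1-1$ and $I=0$. For small $\rho$ and $|\e|$, the component $\F_2$ has the sign of $p\eta$ on the arc $\partial\Omega_\rho\cap\bD$. At the point $1$ we have $\F_1=m\e/2$.

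Compare the loops $\F|_{\partial\Omega_\rho}$ for $\e$ and $-\e$. Off the arc they are close to each other and stay away from $0$. Along the arc each crosses the first axis exactly once, and they do so on opposite sides of the origin. Their winding numbers therefore differ by one, and they are constant for small $\e>0$. After replacing $G$ by $-G$ if necessary, $\F$ has a zero $a_\e\in\Omega_\rho$ for every small $\e>0$. By continuity $a_\e\to1$.

\emph{Case 2: $p\Lambda(1)\ge0$.} We suppose $p,\Lambda(1)\ge0$. If both are nonpositive, one changes the sign of $G$ and uses maxima in place of minima. The perturbation will act on infinitely many scales, a device used for the Yamabe problem in \cite{bm}.

If a function $\psi$ on the circle satisfies $|\psi(\theta)|\le C|\theta|$, Poisson's formula shows that its harmonic extension at $1-\delta$ equals
\begin{equation}\label{poisson}
\frac\delta\pi\int_\delta^1\frac{\psi(\theta)+\psi(-\theta)}{\theta^2}\,d\theta+O(\delta).
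\end{equation}
Applied to $h'-h'(1)$, this gives $b(\delta)=o(\delta\log\frac1\delta)$. So we can choose $\delta_j=e^{-L_j}$ with
$$L_{j+1}\ge4L_j\ge4,\qquad\frac{|b(\delta_j)|}{\delta_j}+\sqrt{L_j}\le\frac{L_j}{j^2}.$$
Fix $\chi\in C_c^\infty((1/2,2))$ with $\chi(1)=1$, and put $W(L):=\sum_{j\ge1}(-1)^jj^{-1}L_j\,\chi(L/L_j)$. Both $W'$ and $W''$ tend to $0$ at infinity. Hence there is $I\in C^2(\bD)$, odd in $\theta$, with $I'=|\theta|\,W'(\log\frac1{|\theta|})$ near $\theta=0$. At the point $1$, the functions $I$ and $I''$ vanish, and so does the gradient of the harmonic extension of $I$. Take $G=z_2^2$.

Fix a small $\e>0$. The pair $K_\e,h_\e$ satisfies \eqref{nec} with $\varphi_\e(1)=\phi$. Moreover $p_\e=p+2\e>0$ and $\Lambda_\e(1)=\Lambda(1)+2\e>0$. By \eqref{poisson},
$$b_\e(\delta)=b(\delta)+\frac{4\phi\e}\pi\,\delta\,W\Big(\log\frac1\delta\Big)+O(\delta).$$
For large $j$ the numbers $b_\e(\delta_j)$ therefore alternate in sign, and $b_\e(\delta_j)^2/(\delta_j^2L_j)\to\infty$. Let $\delta_j'\in(\delta_{j+1},\delta_j)$ be a zero of $b_\e$.

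Consider the rectangle $[\delta_j',\delta_{j-1}']\times[-\eta_0,\eta_0]$, with $\eta_0$ small and then $j$ large. We use \eqref{S}, \eqref{S2} and Proposition \ref{exp}(1) for $K_\e,h_\e$. On the two sides where $b_\e=0$ we have
$$\Phi_\e-\phi\ge-C\delta^2+\frac{A_\e(1)}4\,\delta^2\log\frac1\delta>0.$$
On the sides $|\eta|=\eta_0$ we have $S_\e>0$, and again $\Phi_\e>\phi$. At the interior point $(\delta_j,-b_\e(\delta_j)/p_\e)$,
$$\Phi_\e-\phi=-\frac{m+o(1)}{4p_\e}\,b_\e(\delta_j)^2+O(\delta_j^2L_j)<0.$$
So $\Phi_\e$ has an interior minimum in the rectangle. Its critical points thus accumulate at $1$, and we choose one with $|a_\e-1|<\e$.
\end{proof}

Case 2 produces fixed $C^2$ curvatures with $\mathfrak a>0$ and a sequence of solutions blowing up at $1$. Hence Theorem \ref{wall} fails if $C^{2,\alpha}$ is replaced by $C^2$.

\begin{proof}[Proof of Theorem \ref{main} with polynomial perturbations]
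Let $K,h\in C^3$. We use \eqref{F} with $\alpha=3/4$ and $\beta=2/3$.

\emph{Case 1: $(\mathfrak a,\mathfrak b)\ne(0,0)$.} By \eqref{n}, $\mathbf n\ne0$. Take $I=0$ and $G=\pm\langle\mathbf n,z-1\rangle$. Then $\mathfrak t=\pm m|\mathbf n|^2/2$, and for one choice of the sign Theorem \ref{branch} gives $\e(\delta)>0$.

\emph{Case 2: $A=0$ and $\mathfrak b=0$.} Write $\vartheta_\e:=(\M_\e)_{12}/(\M_\e)_{22}$ and $\Sigma_\e:=\det\M_\e/(\M_\e)_{22}$. We claim that $G,I$ can be chosen so that, for some $c>0$ and all small $\e>0$,
\begin{equation}\label{claim}
\nabla\varphi_\e(1)=0,\qquad|(\M_\e)_{22}|,\,|\Sigma_\e|\ge c\e,\qquad\vartheta_\e=O(1),\qquad L_\e:=-\frac{\Sigma_\e}{A_\e(1)}\ge\frac c\e.
\end{equation}
Our choices satisfy $G(1)=I(1)=0$ and $\nabla\varphi_\e(1)=0$. By \eqref{S}, they give $D^2\varphi_\e(1)=\frac m2D^2(K_\e+2\phi H_\e)(1)$.

Suppose first that $\M_{22}=0$ and $\M\ne0$. Then $\M_{12}=0$ and $\M_{11}\ne0$. Take $I=0$ and $G=-\M_{11}z_2^2$. We get $(\M_\e)_{22}=-m\M_{11}\e$, $\vartheta_\e=0$, $\Sigma_\e\to\M_{11}$ and $\Lambda_\e(1)=-2\M_{11}\e$. So \eqref{claim} holds.

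In the remaining situations take $I=z_2$ and $G=-2\phi z_2-2\partial_2H(1)|z-1|^2+G_0$, where $G_0$ is a harmonic quadratic form in $z-1$. Then $\Lambda_\e(1)=4\e^2$. Since $B_\e(1)$ does not depend on $G_0$, we can use $G_0$ to add any traceless symmetric matrix to $\dot\M$. If $\M=0$, we make $\dot\M$ diagonal with $\dot\M_{11}<0<\dot\M_{22}$. If $\M_{22}\ne0$, we make $\dot\Sigma=\langle\dot\M\mathbf n,\mathbf n\rangle/\M_{22}^2$ negative. In both situations $\Sigma_\e\le-c\e$, and \eqref{claim} follows.

Now put $\delta=e^{-L_\e(1+x_1)}$ and $\eta=\delta(\vartheta_\e+x_2)$, with $|x_1|,|x_2|\le1/2$. By \eqref{F},
$$\frac{\F_1-\vartheta_\e\F_2}\delta=\Sigma_\e x_1+O(\delta^\beta),\qquad\frac{\F_2}\delta=(\M_\e)_{22}\,x_2+O(\delta^\beta).$$
Since $\delta\le e^{-c/(2\e)}$, the errors are $o(\e)$. The Poincar\'e--Miranda theorem gives a zero of $\F$ for every small $\e>0$.

\emph{Case 3: $A\ne0$ and $\mathfrak a=\mathfrak b=0$.} Then $\M_{22}=\M_{12}=0$. Take
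$$I=\frac12+A(z_1-1),\qquad G=\phi-2h(1)-2\langle\nabla H(1)+\phi A\mathbf e,z-1\rangle+\lambda z_2^2.$$
The equation $\varphi_\e^2-2H_\e\varphi_\e=K_\e$ gives $\varphi_\e(1)=\phi+\e$. By \eqref{gradphi}, $\nabla\varphi_\e(1)=(m+O(\e))A\e^2\mathbf e$. Choose $\lambda$ so that $\dot\M_{22}=1$. Put $\delta\log\frac1\delta=m\e^2(1+x_1)$ and $\eta=\e^2x_2$, with $|x_1|,|x_2|\le1/2$. Then $\delta=o(\e^2)$, and \eqref{F} reads
$$\F_1=-mA\e^2x_1+o(\e^2),\qquad\F_2=\e^3x_2+o(\e^3).$$
The Poincar\'e--Miranda theorem applies again.
\end{proof}

\section{A curve of solutions with fixed curvatures: proof of Theorem \ref{example}}

Let $\mathcal G\varrho$ solve $-\Delta\mathcal G\varrho=\varrho$ in $\D$ with zero boundary values. For holomorphic $\chi,\psi$ define, on $\bD$,
$$\mathcal B(\chi,\psi):=\re\big(\chi\overline\psi-z\chi'\overline\psi-z\psi'\overline\chi\big),\qquad\hbox{so that}\quad\mathcal B(z^n,z^l)=(1-n-l)\cos(n-l)\theta.$$
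We look for $h=1+g$ and
$$\boxed{u_s=2\log\tau-4\log|\psi|+\tau^2\mathcal G\varrho,\qquad\tau:=1-s^2,\qquad\psi:=1-sz+\tau\chi.}$$
Here $\chi$ is holomorphic in $z$. Both $\chi$ and $\varrho$ may depend on $s$, but $g$ may not. If $\psi$ has no zeros, then $-\Delta u_s=\tau^2\varrho$, and on the boundary
$$\frac12e^{-u_s/2}(\partial_\nu u_s+2)=\frac1\tau\mathcal B(\psi,\psi)+\frac\tau2|\psi|^2\partial_\nu\mathcal G\varrho.$$
Set $\mathcal L(\chi,g):=2\mathcal B(1-sz,\chi)-g$. Since $\mathcal B(1-sz,1-sz)=\tau$, problem \eqref{p} becomes
\begin{equation}\label{system}
\varrho-2\lambda K_*|\psi|^{-4}e^{\tau^2\mathcal G\varrho}=0,\qquad\mathcal L(\chi,g)+\tau\mathcal B(\chi,\chi)+\frac\tau2|\psi|^2\partial_\nu\mathcal G\varrho=0.
\end{equation}

We use three real Banach spaces.
\begin{itemize}
\item $\mathbf E_1$ consists of the series $\sum_{n\ge0}\chi_nz^n$ with real coefficients, with norm $\sum(n+1)2^n|\chi_n|$.
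\item $\mathbf E_2$ consists of the series $\sum_{n\ge0}g_n\cos n\theta$, with norm $\sum2^n|g_n|$.
\item $\mathbf E_3$ consists of the continuous functions on $\{|z|\le1/4\}$ that are even in $z_2$, with the supremum norm. They are extended by zero before $\mathcal G$ is applied.
\end{itemize}
Let $\mathbf E_i[s]$ be the space of series $\sum_{j\ge0}x_js^j$ with $x_j\in\mathbf E_i$, with norm $\sum3^j\|x_j\|$. The spaces $\mathbf E_2[s]$ and $\mathbf E_3[s]$ are Banach algebras. The radius in $s$ is larger than the radius in $z$, and this permits the following division, similar to that of Weierstrass.

\begin{lemma}\label{division}
The operator $\mathcal L:\mathbf E_1[s]\times\mathbf E_2\to\mathbf E_2[s]$ has a bounded right inverse.
\end{lemma}

\begin{proof}
We have $s^j=\mathcal L(s^j/2,0)$. For $l\ge2$,
$$\frac{\mathcal B(1-sz,z^l)}{l(l-1)}=s\,\frac{\cos(l-1)\theta}{l-1}-\frac{\cos l\theta}l.$$
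For $n\ge1$ and $j\ge0$, a telescoping sum then gives
$$s^j\cos n\theta=\mathcal L\bigg(\frac n2\sum_{i=1}^j\frac{s^{j-i}z^{n+i}}{(n+i)(n+i-1)},\;-\frac n{n+j}\cos(n+j)\theta\bigg).$$
This preimage has norm at most $\sum_{i=1}^j3^{j-i}2^{n+i}+2^{n+j}\le3\cdot3^j2^n$, which is three times the norm of $s^j\cos n\theta$. We extend by linearity and continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The bilinear map $\mathcal B$ is bounded from $\mathbf E_1\times\mathbf E_1$ to $\mathbf E_2$. The map $(\chi,\psi)\mapsto\re(\chi\overline\psi)$ is bounded into both $\mathbf E_2$ and $\mathbf E_3$. The operator $\mathcal G$ is bounded on $\mathbf E_3$. The $n$-th Fourier coefficient of $\partial_\nu\mathcal G\varrho$ is $O(4^{-n}\|\varrho\|)$, so $\partial_\nu\mathcal G:\mathbf E_3\to\mathbf E_2$ is bounded. These maps extend to series in $s$. Finally, $|1-sz|^2$ is invertible in $\mathbf E_3[s]$, because the $j$-th coefficient of its inverse is bounded by $(j+1)4^{-j}$.

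The left-hand sides of \eqref{system} thus define a smooth map of $(\lambda,\varrho,\chi,g)$, near the origin of $\R\times\mathbf E_3[s]\times\mathbf E_1[s]\times\mathbf E_2$, with values in $\mathbf E_3[s]\times\mathbf E_2[s]$. It vanishes at the origin. Its derivative there in the last three variables is
$$(\varrho,\chi,g)\mapsto\Big(\varrho,\;\mathcal L(\chi,g)+\frac\tau2|1-sz|^2\partial_\nu\mathcal G\varrho\Big),$$
which has a bounded right inverse by Lemma \ref{division}. The implicit function theorem gives a solution of \eqref{system} of size $O(\lambda)$. In particular $h=1+g$ is positive and real-analytic.

Evaluate the series at $s\in(-1,1)$. For small $\lambda$ we have $|\chi|\le1/4$ on $\overline\D$. Therefore $\tau|\chi|\le(1-|s|)/2\le|1-sz|/2$, and $\psi$ has no zeros. So $u_s$ solves \eqref{p}, and $u_s=2\log|f'_{-s}|+O(1)$ uniformly. Hence $u_s$ blows up at $1$ as $s\to1$, and \eqref{nec} holds.

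Near $1$, the function $\varphi=2H$ is harmonic and even in $z_2$. It follows that $\Lambda(1)=0$, $A=0$ and $\M=\diag(B-\partial_{22}\varphi(1),\partial_{22}\varphi(1))$. Since $P_1$ is harmonic and $K$ has compact support,
$$B=\frac1{2\pi h(1)}\int_\D\Lambda P_1^2=\frac1{2\pi h(1)}\int_\D\big(2K|\nabla P_1|^2+4|\nabla H|^2P_1^2\big)>0.$$
Let $s_n\to1$. By Proposition \ref{red}, $u_{s_n}=U_{a_n}$ for critical points $a_n=(1-\delta_n)e^{\imath\eta_n}\to1$ of $\Phi$. Thus $|f'_{-a_n}|$ and $|f'_{-s_n}|$ are comparable. At $z=e^{\imath\eta_n}$ the first is at least $1/\delta_n$ and the second is at most $C/|\eta_n|$. Hence $\eta_n=O(\delta_n)$. The first component of \eqref{F} now reads $0=-\M_{11}\delta_n+O(\delta_n^{1+\beta})$. So $\M_{11}=0$, that is, $D^2\varphi(1)=\diag(-B,B)$.

Consequently $\mathfrak t=B\,\partial_1\dot\varphi(1)$ is a nonzero continuous linear functional of $(G,I)$. Suppose $\mathfrak t\ne0$. By Theorem \ref{branch}(1), the pair $(0,u_s)$ lies on the curve $(\e(\delta),u^\delta)$ for all $s$ close to $1$. There are uncountably many such pairs, because $\max u_s$ is continuous and unbounded. The analytic function $\e(\delta)$ then has uncountably many zeros, so it vanishes identically. Theorem \ref{branch}(1) now excludes blow-up at $1$ with $\e_n\ne0$.
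\end{proof}

\section{Appendix: two auxiliary computations}

In this section $\mu$ ranges over a compact subset of $(-1,\infty)$.

\begin{lemma}\label{average}
Let $U\in C^1(\overline\D)\cap C^2(\D)$ with $\Delta U\in C^\alpha(\overline\D)$. Then
$$\int_\D(U\circ f_a-U(a))\,\omega_\mu=\frac{\pi t^2}4\bigg[\Delta U(\xi)\Big(\log\frac{1+\mu}t-1\Big)+\frac1{2\pi}\int_\D(\Delta U-\Delta U(\xi))P_\xi^2\bigg]+O\big(\|\Delta U\|_{C^\alpha}\delta^{2+\alpha}\big).$$
If $\Delta U$ is only continuous on $\overline\D$, the left-hand side is $O(\|\Delta U\|_\infty\delta^2\log\frac1\delta)$ and equals $\pi(\Delta U(\xi)+o(1))\delta^2\log\frac1\delta$, uniformly in $\xi$.
\end{lemma}

\begin{proof}
First take $U=|z-a|^2$. The mean of $|1+\overline az|^{-2}$ on the circle $|z|^2=x$ is $(1-|a|^2x)^{-1}$. Also
$$\frac{x(1+\mu)^2}{(1+\mu x)^2}=1+(1-x)\frac{\mu^2x-1}{(1+\mu x)^2},\qquad\int_0^1\frac{\mu^2x-1}{(1+\mu x)^2}\,dx=\log(1+\mu)-1.$$
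Therefore
$$\int_\D|f_a-a|^2\omega_\mu=\pi t^2\int_0^1\frac{x(1+\mu)^2}{(1+\mu x)^2}\,\frac{dx}{1-|a|^2x}=\pi t^2\Big(\log\frac{1+\mu}t-1+O\Big(t\log\frac1t\Big)\Big),$$
as claimed. Subtracting $\Delta U(\xi)|z-a|^2/4$, we may now assume $\Delta U(\xi)=0$.

Let $\Gamma$ be the radial function with $\Gamma(1)=0$ and $r\Gamma'(r)=-\int_r^1x\,\omega_\mu(x)\,dx$. Its Laplacian is $\omega_\mu$ minus a point mass of size $\int_\D\omega_\mu$ at the origin. Green's formula and conformal invariance give
$$\int_\D(U\circ f_a-U(a))\,\omega_\mu=\int_\D\Delta U(z)\,\Gamma(f_{-a}(z))\,dz.$$
We have $0\le\Gamma(r)\le C(1+|\log r|)$, and $\Gamma(r)=\frac18(1-r^2)^2+O((1-r^2)^3)$ near $r=1$. Moreover
$$1-|f_{-a}(z)|^2=\frac{t(1-|z|^2)}{|1-\overline az|^2},\qquad|1-\overline az|=|z-\xi|+O(\delta),\qquad P_\xi(z)\le\frac2{|z-\xi|}.$$
For a large constant $C_1$ these facts imply
$$\int_{|z-\xi|\le C_1\delta}\Gamma\circ f_{-a}=O(\delta^2),\qquad\Gamma(f_{-a}(z))=\frac{t^2}8P_\xi(z)^2+O\Big(\frac{\delta^3}{|z-\xi|^3}\Big)\quad\hbox{for }|z-\xi|\ge C_1\delta.$$
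In the H\"older case $|\Delta U(z)|\le\|\Delta U\|_{C^\alpha}|z-\xi|^\alpha$. Replacing $\Gamma\circ f_{-a}$ by $t^2P_\xi^2/8$ then costs $O(\|\Delta U\|_{C^\alpha}\delta^{2+\alpha})$ in each of the two regions. In the continuous case the integral is bounded by
$$C\delta^2\Big(\|\Delta U\|_\infty+\int_{|z-\xi|\ge C_1\delta}\frac{|\Delta U(z)|}{|z-\xi|^2}\,dz\Big).$$
Since $\Delta U(\xi)=0$, this gives both remaining assertions.
\end{proof}

\begin{lemma}\label{sum}
The numbers $d_n$ of Proposition \ref{quad} satisfy $d_n=O(n^{-2})$ and $\sum_{n\ge1}d_n=m^2\log(1+\mu)/\kappa$, where the quotient is $\phi^{-2}$ if $\kappa=0$.
\end{lemma}

\begin{proof}
With $x=r^2$,
$$d_n=\frac{2m^2(1+\mu)^2}{\phi^2}\int_0^1\frac{x^{n+1}}{n+1}\,\frac{dx}{(1+\mu x)^3}=O(n^{-2}).$$
We sum over $n$ and integrate by parts, using
$$\frac d{dx}\sum_{n\ge1}\frac{x^{n+1}}{n+1}=\frac x{1-x},\qquad\int_x^1\frac{dy}{(1+\mu y)^3}=\frac{(1-x)(2+\mu+\mu x)}{2(1+\mu)^2(1+\mu x)^2}.$$
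The result is
\[\sum_{n\ge1}d_n=\frac{m^2}{\phi^2}\int_0^1\frac{x(2+\mu+\mu x)}{(1+\mu x)^2}\,dx=\frac{m^2}{\phi^2}\,\frac{\log(1+\mu)}\mu.\qedhere\]
\end{proof}

\end{document}
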